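\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\until}{\upharpoonright}
\newcommand{\zj}{\emptyset'}
\newcommand{\hj}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\hits}{hits}
\DeclareMathOperator{\sub}{sub}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Cupping to iterated jumps with random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Day--Miller cupping theorem to every iterate of the Turing jump, to the hyperjump, and to randomness relative to an arbitrary oracle. For a computable ordinal $\alpha\ge1$, there is a $B$-random set $R$ with $A\oplus R\ge_T(B\oplus R)^{(\alpha)}$ if and only if $A\not\le_{LR}B$ and $A\not\le_T B^{(\beta)}$ for all $\beta<\alpha$. In particular, from the second jump on, the cupping partner in the Shore--Slaman join theorem can always be taken to be weakly $2$-random.
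\end{abstract}

\maketitle

\section{Introduction}

A random set can carry information that only a particular oracle is able to read. In this paper we determine which oracles can read, from a suitable random set $R$, an iterated jump of $R$ itself. There turn out to be exactly two obstructions. The oracle may be too weak to detect a pattern in any of the random sets allowed, or it may be computable from an earlier jump.

For background see Downey and Hirschfeldt \cite{DH} on randomness and Sacks \cite{Sacks} on hyperarithmetic theory. We call a set \textit{$B$-random} if it is Martin-L\"of random relative to $B$, and \textit{$n$-random} if it is $\emptyset^{(n-1)}$-random. A set is \textit{weakly $2$-random relative to $B$} if it lies in no null $\Pi^0_2(B)$ class. We write $A\le_{LR}B$ if every $B$-random set is $A$-random. Nies showed that $A\le_{LR}\emptyset$ if and only if $A$ is $K$-trivial, that is, $K(A\until n)\le K(n)+O(1)$ \cite{Nies05}. Such sets are computable from $\zj$. We write $Z^{(\alpha)}$ for the $\alpha$th jump of $Z$, taken along a fixed notation for the computable ordinal $\alpha$, and $\hj^Z$ for the hyperjump of $Z$.

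The Posner--Robinson theorem says that for each non-computable $A$ there is a $G$ with $A\oplus G\ge_T G'$ \cite{PR}. Ku\v{c}era asked what remains of it when the cupping partner has to be random. After a partial answer by Nies \cite{Nies07}, the question was settled by Day and Miller \cite{DM}.

\begin{theorem}[Day and Miller]\label{thm: DM}
There is a $1$-random $R\not\ge_T\zj$ with $A\oplus R\ge_T\zj$ if and only if $A$ is not $K$-trivial. If such an $A$ is computable from $\zj$, then $R$ can be chosen low.
\end{theorem}

Their construction also gives $A\oplus R\ge_T R'$. The strongest later result that we know of is due to Greenberg, Miller, Monin and Turetsky \cite{GMMT}. They proved that if $A\not\le_{LR}B$, then for each $X$ there is an $R$, weakly $2$-random relative to $B$, with $A\oplus R\ge_T X$. Here $X$ is fixed in advance, and no bound is placed on $R$ or on its jumps.

Without randomness, the Posner--Robinson theorem extends to higher jumps. Shore and Slaman proved that if $A\not\le_T\emptyset^{(n-1)}$, then $A\oplus G\ge_T G^{(n)}$ for some $G$ \cite{SS}. Jananthan and Simpson, following an unpublished argument of Slaman, proved the analogue for the hyperjump \cite{JS}. Both proofs use Kumabe--Slaman forcing, and the resulting sets are not random. Day and Dzhafarov showed that for $n\ge2$ the set $G$ cannot in general be chosen weakly $2$-generic, or $2$-random \cite{DD}. This leaves open whether it can be Martin-L\"of random. We show that it can, as a case of the following characterization.

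\begin{theorem}\label{thm: main}
Let $A$ and $B$ be sets and let $\alpha\ge1$ be a computable ordinal. The following are equivalent:
\begin{enumerate}
\item $A\not\le_{LR}B$, and $A\not\le_T B^{(\beta)}$ for all $\beta<\alpha$.
\item There is a $B$-random $R$ such that $A\oplus R\ge_T B^{(\alpha)}$, but $(B\oplus R)^{(\beta)}\not\ge_T B^{(\alpha)}$ for all $\beta<\alpha$.
\item There is a $B$-random $R$ such that $A\oplus R\ge_T(B\oplus R)^{(\alpha)}$.
\item For every $X\ge_T A\oplus B^{(\alpha)}$ there is a $B$-random $R$ such that
\[A\oplus R\equiv_T B^{(\alpha)}\oplus R\equiv_T(B\oplus R)^{(\alpha)}\equiv_T X.\]
\end{enumerate}
In \textup{(4)}, if $X\ge_T B''$, then $R$ can be chosen weakly $2$-random relative to $B$.
\end{theorem}

\begin{theorem}\label{thm: hyper}
For sets $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A\not\le_{LR}B$, and $A$ is not hyperarithmetic in $B$.
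\item There is a $B$-random $R$ such that $A\oplus R\ge_T\hj^B$, but $\hj^B$ is not hyperarithmetic in $B\oplus R$.
\item There is a $B$-random $R$ such that $A\oplus R\ge_T\hj^{B\oplus R}$.
\item For every $X\ge_T A\oplus\hj^B$ there is an $R$, weakly $2$-random relative to $B$, such that
\[A\oplus R\equiv_T\hj^B\oplus R\equiv_T\hj^{B\oplus R}\equiv_T X.\]
\end{enumerate}
\end{theorem}

The case $\alpha=1$, $B=\emptyset$ of Theorem~\ref{thm: main} contains Theorem~\ref{thm: DM}. The case $\alpha=1$ with $B$ arbitrary contains the cupping theorem of \cite{GMMT}, and adds both a converse and exact control of the degrees involved. For $B=\emptyset$ and $\alpha\ge2$, the first clause of (1) follows from the second. So randomness costs nothing in the Shore--Slaman theorem beyond the first jump, and the same is true for the hyperjump.

These cases cannot be reached by making $R$ so random that its higher jumps take care of themselves. Barmpalias, Lewis and Soskova showed that uncountably many sets are $LR$-below $\zj$ \cite{BLS}. By Theorem~\ref{thm: noncupping} below, no such set joins a $2$-random $R$ above $R''$. Yet all but countably many of them join some weakly $2$-random $R$ above $\hj^R$.

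\section{Proving non-cuppability}

\begin{theorem}\label{thm: noncupping}
Suppose that $A\le_{LR}B$ and that $R$ is $B$-random.
\begin{enumerate}
\item $A\oplus R\not\ge_T(B\oplus R)'$.
\item If $A\oplus R\ge_T B'$, then $B\oplus R\ge_T B'$.
\item If $\alpha$ is computable and $A\oplus R\ge_T B^{(\alpha)}$, then $(B\oplus R)'\ge_T B^{(\alpha)}$.
\item If $A\oplus R\ge_T\hj^B$, then $(B\oplus R)''\ge_T\hj^B$.
\end{enumerate}
\end{theorem}

The proof of (2) adapts the density argument of Day and Miller, and relies on two published results. The first is from \cite{KHMS}.

\begin{theorem}[Kjos-Hanssen, Miller and Solomon]\label{thm: LK}
$A\le_{LR}B$ if and only if $K^B(x)\le K^A(x)+O(1)$.
\end{theorem}

The second is the relativized form of a theorem in \cite{BHMN}. With $\mu$ denoting Lebesgue measure, put $d(\tau,P)=2^{|\tau|}\mu([\tau]\cap P)$.

\begin{theorem}[Bienvenu, H\"olzl, Miller and Nies]\label{thm: density}
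Let $R$ be $Y$-random. Then $Y\oplus R\ge_T Y'$ if and only if some $\Pi^0_1(Y)$ class $P$ contains $R$ and has $\inf_n d(R\until n,P)=0$.
\end{theorem}

We also use two standard observations about $\le_{LR}$.

\begin{lemma}\label{lem: LR}
Suppose that $A\le_{LR}B$.
\begin{enumerate}
\item Every partial $A$-computable function is bounded, on its domain, by a total $B'$-computable function.
\item If $R$ is $B$-random, then $A\oplus R\le_{LR}B\oplus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\psi$ is partial $A$-computable, Theorem~\ref{thm: LK} gives a $c$ with $K^B(\psi(n))\le n+c$ whenever $\psi(n)$ is defined. From $n$, the oracle $B'$ can find the largest number whose $K^B$-complexity is at most $n+c$. This proves (1).

For (2), let $Z$ be $(B\oplus R)$-random. By van Lambalgen's theorem relative to $B$, the set $R\oplus Z$ is $B$-random, and so it is $A$-random. By van Lambalgen's theorem relative to $A$, the set $Z$ is $(A\oplus R)$-random.
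\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: noncupping}]
(1) The set $(B\oplus R)'$ computes the $(B\oplus R)$-random set $\Omega^{B\oplus R}$. By Lemma~\ref{lem: LR}(2) this set is $(A\oplus R)$-random, so $A\oplus R$ does not compute it.

(2) Applying Lemma~\ref{lem: LR}(1) to the running time of $\Phi_n^A(n)$ gives $A'\le_T A\oplus B'$. Hence $A\oplus R\ge_T A'$. As $R$ is $A$-random, Theorem~\ref{thm: density} provides a $\Pi^0_1(A)$ class $P$ containing $R$ with $\inf_n d(R\until n,P)=0$. Let $V$ be a prefix-free $A$-c.e.\ set of strings generating the complement of $P$. For $\sigma\in V$ we have $K^A(\sigma)\le|\sigma|+O(1)$. So by Theorem~\ref{thm: LK} there is a $c$ with
\[V\subseteq W=\{\sigma\colon K^B(\sigma)\le|\sigma|+c\}.\]
The set $W$ is $B$-c.e.\ and $\sum_{\sigma\in W}2^{-|\sigma|}\le2^c$, so only finitely many initial segments of $R$ belong to $W$. None of these is in $V$. Delete them from $W$, and let $Q$ be the class of sets with no initial segment in what remains. Then $Q$ is a $\Pi^0_1(B)$ class and $R\in Q\subseteq P$. Theorem~\ref{thm: density} now gives $B\oplus R\ge_T B'$.

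(3) For $\beta<\alpha$, let $\psi(\beta,n)$ be the running time of $\Phi_n(n)$ with oracle $B^{(\beta)}$. This function is partial computable in $B^{(\alpha)}$, hence in $A\oplus R$. By the two parts of Lemma~\ref{lem: LR}, it is bounded by some $g\le_T(B\oplus R)'$. By effective transfinite recursion, $B\oplus g$ computes $B^{(\beta)}$ uniformly in $\beta\le\alpha$.

(4) Fix uniformly $B$-computable trees $S_e\subseteq\omega^{<\omega}$ such that $e\in\hj^B$ if and only if $S_e$ is well-founded. When $S_e$ is ill-founded, let $\psi(e,n)$ be the $n$th value of its leftmost path. Then $\psi$ is partial computable in $\hj^B$, so as before it is bounded by some $g\le_T(B\oplus R)'$. Now $e\in\hj^B$ if and only if only finitely many $u\in S_e$ have $u(n)\le g(e,n)$ for all $n<|u|$. This condition is $\Sigma^0_1(B\oplus g)$.
\end{proof}

\begin{corollary}\label{cor: necessity}
In Theorems~\ref{thm: main} and~\ref{thm: hyper}, each of \textup{(2)} and \textup{(3)} implies \textup{(1)}.
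\end{corollary}
\begin{proof}
If $A\le_{LR}B$, then Theorem~\ref{thm: noncupping} rules out both (2) and (3). If $A\le_T B^{(\beta)}$ with $\beta<\alpha$, then $A\oplus R\le_T(B\oplus R)^{(\beta)}$, which rules out (2) and (3) of Theorem~\ref{thm: main}. If $A$ is hyperarithmetic in $B$, then $A\oplus R$ is hyperarithmetic in $B\oplus R$, which rules out (2) and (3) of Theorem~\ref{thm: hyper}.
\end{proof}

\section{Coding into random sets}

Fix $B$ for the rest of the paper. As in \cite{DM} and \cite{GMMT}, we will pass information to $A$ by deciding where $R$ enters a small $\Sigma^0_1(A)$ class. At all other places $R$ has to stay out of this class. That restraint interferes with the control of the higher jumps of $R$, because the questions we ask about those jumps must not mention $A$.

Kumabe--Slaman forcing, as used in \cite{SS}, overcomes a similar problem by imposing the restraint for finitely many other oracles, which stand in for $A$ and are found by compactness. This does not work directly with universal tests. A stand-in may be $LR$-above $A$, and then staying out of its test may leave no way to enter the test for $A$. We will instead use classes that are almost independent for different oracles. Representing descriptions by independent clopen sets is an idea from \cite{KHMS}. Here we do it for all oracles at once, and a second moment estimate shows that coding remains possible whatever finitely many stand-ins have been chosen.

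Let $U$ be the universal prefix-free oracle machine. Call $(\sigma,p)$ an \textit{axiom} if $\sigma$ is minimal under the prefix order such that $|\sigma|\ge|p|$ and $U^\sigma(p)$ halts within $|\sigma|$ steps. The set of axioms is computable, and each $\sigma$ occurs in finitely many of them. For any $Y$ and $p$, there is exactly one axiom $(\sigma,p)$ with $\sigma\prec Y$ if $U^Y(p)$ halts, and there is none otherwise.

An \textit{event} is a tuple $(\sigma,p,j,b)$, where $(\sigma,p)$ is an axiom, $j\in\omega$ is the \textit{channel}, and $b\in\{0,1\}$ is the \textit{label}. Identify the events with $\omega$ by a computable bijection. Divide $\omega$ into consecutive intervals $I_0,I_1,\dots$, where $I_n$ has length $|p|+j+8$ if $n=(\sigma,p,j,b)$. A set or string \textit{hits} $n$ if it is defined and identically zero on $I_n$. Let $E_n$ be the class of sets that hit $n$. The classes $E_n$ are independent, and $E_n$ has measure $w(n)=2^{-|p|-j-8}$. For a set $F$ of events, put
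\[w_h(F)=\sum_{n\in F,\ n\ge h}w(n).\]
A string has \textit{height} $h$ if its domain is $I_0\cup\dots\cup I_{h-1}$.

A \textit{key} is a sequence of sets $Y=(Y_j)_{j\in\omega}$. Let $F(Y)$ consist of the events $(\sigma,p,j,b)$ with $\sigma\prec Y_j$. Put $\eps=1/64$. Since the domain of each $U^{Y_j}$ is prefix-free,
\begin{equation}\label{eqn: key}
w_0(F(Y))\le\sum_j 2\cdot2^{-j-8}=\eps.
\end{equation}
A \textit{list} is a finite tuple $\bY$ of keys, and $F(\bY)$ is the union of the sets $F(Y)$ for $Y$ in $\bY$. Thus $\lim_h w_h(F(\bY))=0$ for every list. We identify the space of lists of $k$ keys with Cantor space. Whether $n\in F(\bY)$ depends computably on finitely many bits of $\bY$.

Next we define a tree $T$ whose paths give $B$-random sets with a known first jump. The jump is decided by comparing measures, as in the even stages of the construction in \cite{DM}. Let $(Q_i)$ be an effective listing of the $\Pi^0_1(B)$ classes. Let $V_e=\{Z\colon e\in(B\oplus Z)'\}$, and let $V_e[m]$ be its clopen approximation at stage $m$. A node $t\in T$ is a finite sequence of pairs $(\tau,i)$, coded as numbers. It comes with a string $\tau_t$ of some height $h(t)$, and with $\Pi^0_1(B)$ classes $P_t\supseteq P_t^*$ such that
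\[d(\tau_t,P_t)\ge3/4\quad\text{and}\quad d(\tau_t,P_t^*)\ge1/4.\]

At the root, $\tau_t$ is the empty string $\lambda$, and $P_t$ is a class of $B$-random sets of measure at least $3/4$. Suppose that $\tau_t$ and $P_t$ are defined, and let $e=|t|$. If $d(\tau_t,P_t\setminus V_e)\ge1/4$, put $P_t^*=P_t\setminus V_e$. Otherwise $d(\tau_t,P_t\cap V_e)>1/2$, and we put $P_t^*=P_t\cap V_e[m]$ for the least $m$ with $d(\tau_t,P_t\cap V_e[m])\ge1/4$. The children of $t$ are the sequences $s=t\cat(\tau,i)$ such that $\tau\succ\tau_t$ has some height greater than $h(t)$ and $d(\tau,P_t^*\cap Q_i)\ge3/4$. For such an $s$, put $\tau_s=\tau$ and $P_s=P_t^*\cap Q_i$.

The tree $T$, and indices for the classes attached to its nodes, are computable from $B'$. The string $\tau_t$ can be read from $t$ itself. For a path $G\in[T]$, let $R_G=\bigcup_{t\prec G}\tau_t$, so that $R_G\le_T G$.

\begin{lemma}\label{lem: tree}
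If $G\in[T]$, then $R_G\in P_t^*$ for all $t\prec G$. Hence $R_G$ is $B$-random and $(B\oplus R_G)'\le_T B'\oplus G$.
\end{lemma}
\begin{proof}
For each longer node $s\prec G$, the cylinder $[\tau_s]$ meets $P_s\subseteq P_t^*$, and $P_t^*$ is closed. The case used to define $P_t^*$ therefore tells us whether $|t|\in(B\oplus R_G)'$.
\end{proof}

For nodes $t\preceq s$, let $\hits(t,s)$ be the set of events $n\ge h(t)$ hit by $\tau_s$. We say that $s$ \textit{avoids $F$ above $t$} if $t\preceq s$ and $\hits(t,s)\cap F=\emptyset$. The next lemma lets us avoid any set of events of small weight, and also make one chosen exception.

\begin{lemma}\label{lem: extension}
Let $t\in T$, and let $F$ be a set of events with $w_{h(t)}(F)\le1/16$.
\begin{enumerate}
\item If $Q$ is a $\Pi^0_1(B)$ class with $d(\tau_t,Q)\ge7/8$, then $t$ has children $s$, with $h(s)$ arbitrarily large, that avoid $F$ above $t$ and have $P_s\subseteq Q$.
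\item Let $A\not\le_{LR}B$, $j\in\omega$ and $b\in\{0,1\}$. There are infinitely many events $n=(\sigma,p,j,b)$ with $\sigma\prec A$ for which $t$ has a child $s$ with
\[\hits(t,s)\cap(F\cup\{n\})=\{n\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=P_t^*$, and let $\nu$ be $\mu$ conditioned on $[\tau_t]$. Under $\nu$, the classes $E_n$ with $n\ge h(t)$ are independent and $\nu(E_n)=w(n)$.

(1) The members of $[\tau_t]\cap P\cap Q$ that hit no $n\ge h(t)$ in $F$ form a class of $\nu$-measure at least $1/4-1/8-1/16>0$. By the Lebesgue density theorem, one of them, say $Z$, has $\lim_m d(Z\until m,P\cap Q)=1$. Every initial segment of $Z$ of sufficiently large height gives a child as required.

(2) Consider the $B$-c.e.\ set
\[D=\{n\ge h(t)\colon\nu(P\cap E_n)<w(n)/8\}.\]
We claim that $w_0(D)\le64$. Let $D_0\subseteq D$ be finite, let $x=w_0(D_0)$, and let $N(Z)$ be the number of events in $D_0$ hit by $Z$. Under $\nu$, the function $N$ has mean $x$ and variance at most $x$. By the Cauchy--Schwarz inequality,
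\[\frac{x}{4}-\frac{x}{8}\le x\,\nu(P)-\sum_{n\in D_0}\nu(P\cap E_n)=\int_P(x-N)\,d\nu\le\sqrt{x}.\]
So $x\le64$, which proves the claim.

It follows that the requests $(|p|,U^\sigma(p))$, for the events $(\sigma,p,j,b)\in D$ with the given $j$ and $b$, form a $B$-c.e.\ set of finite weight. By the Kraft--Chaitin theorem, $K^B(U^\sigma(p))\le|p|+O(1)$ for these events. Suppose that $D$ contained all but finitely many of the events $(\sigma,p,j,b)$ with $\sigma\prec A$. Considering shortest $U^A$-descriptions, we would get $K^B(y)\le K^A(y)+O(1)$ for all $y$, and so $A\le_{LR}B$. Hence infinitely many of these events $n\ge h(t)$ are outside $D$.

Fix such an $n$ and condition $\nu$ on $E_n$. The conditional measure of $P$ is at least $1/8$. By independence, the conditional measure of the union of the $E_m$ with $m\in F\setminus\{n\}$ and $m\ge h(t)$ is at most $1/16$. So the members of $[\tau_t]\cap P\cap E_n$ outside this union form a class of positive measure. Choose one at which $P$ has density one. Any initial segment of it of sufficiently large height gives the required child.
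\end{proof}

\section{Constructing cupping partners}

We will now build a path through $T$ while promising to avoid $F(\bY)$ for larger and larger lists $\bY$. The first step is to describe what such promises can force. The description is modeled on the analysis of Kumabe--Slaman forcing in \cite{SS}. The extra feature is a bound on weight, which is needed because two promises can be combined only when their total weight is small.

\begin{definition}\label{def: system}
A \textit{system} consists of a set of numbers called \textit{codes}, each either \textit{atomic} or \textit{compound}, a set of codes $\sub(c)$ for each compound $c$, and a set $W_c\subseteq T$ for each code $c$. For $t\in T$ and $k\ge1$, let $\KK(t,c,k)$ be the class of lists $\bZ$ of $k$ keys such that
\[w_{h(t)}(F(\bZ))\le2\eps\quad\text{and no $s\in W_c$ avoids $F(\bZ)$ above $t$.}\]
We require that $W_c$ is closed under extension in $T$ if $c$ is atomic, and that
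\begin{equation}\label{eqn: system}
W_c=\{t\in T\colon\KK(t,c',k)\ne\emptyset\text{ for some $c'\in\sub(c)$ and $k\ge1$}\}
\end{equation}
if $c$ is compound.

A \textit{valuation} for $G\in[T]$ is a map $v$ from the codes to $\{0,1\}$ with the following properties. For atomic $c$, we have $v(c)=1$ if and only if some $t\prec G$ is in $W_c$. For compound $c$, we have $v(c)=1$ if and only if $v(c')=0$ for some $c'\in\sub(c)$.
\end{definition}

So a compound code asserts that some member of $\sub(c)$ is false. The set $W_c$ holds the nodes at which $c$ can be made true, and the members of $\KK(t,c,k)$ are promises that make $c$ false. We do not require the relation $c'\in\sub(c)$ to be well-founded.

Call a system \textit{$X$-effective} if $X$ computes the sets of atomic and of compound codes, the sets $\sub(c)$ are uniformly $X$-c.e., and there are sets $H_c$ such that, uniformly in $c$, the set $W_c$ is c.e.\ in $H_c$ and $H_c'$ is computable from $X$. In that case $\KK(t,c,k)$ is uniformly a $\Pi^0_1(H_c)$ class, so $X$ can decide whether it is empty.

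The next lemma chooses the stand-ins.

\begin{lemma}\label{lem: basis}
Let $\bA=(A_j)$ be a key such that no $A_j$ is computable from $H$, and let $\KK$ be a nonempty $\Pi^0_1(H)$ class of lists of $k$ keys. Uniformly in an index for $\KK$, the oracle $H'\oplus\bA$ computes a list $\bZ\in\KK$ and a sequence $(h_m)$ such that:
\begin{enumerate}
\item $Z_j\ne A_j$ for every key $Z$ in $\bZ$ and every $j$.
\item $w_{h_m}(F(\bZ))\le2^{-m}$ for every $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We pass through a decreasing sequence of nonempty $\Pi^0_1(H)$ classes, using $H'$ to test for emptiness. There are three kinds of step.

To meet (1) for one key $Z$ of the list and one $j$, find an $n$ such that some member of the current class has $Z_j(n)\ne A_j(n)$, and restrict to those members. If there were no such $n$, then every member would have $Z_j=A_j$, and by compactness $H$ would compute $A_j$. To meet (2) for one $m$, find an $h$ such that some member has $w_h(F(\bZ))\le2^{-m}$, and impose this $\Pi^0_1$ condition. Such an $h$ exists because the weight of any one list is finite. Finally, to determine one more bit of $\bZ$, restrict to a value of that bit that leaves the class nonempty. After all steps, the intersection of the classes has exactly one member.
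\end{proof}

The following lemma contains the construction. Its last clause will be used only for the hyperjump.

\begin{lemma}\label{lem: generic}
Let $\bA=(A_j)$ be a key with $A_j\not\le_{LR}B$ for all $j$, and let $X\ge_T\bA\oplus B'$. Fix an $X$-effective system in which no $H_c$ computes any $A_j$. Let $g$ be an $X$-computable function assigning a code to each triple $(r,t,k)$ with $r\in\omega$, $t\in T$ and $k\ge1$. Then $X$ computes a path $G\in[T]$ and a valuation $v$ for $G$ such that:
\begin{enumerate}
\item $X\le_T A_j\oplus R_G$ for every $j$.
\item If $X\ge_T B''$, then $R_G$ is weakly $2$-random relative to $B$.
\item For each $r$ there are $t$ and $k$ such that, for $c=g(r,t,k)$, we have $v(c)=0$ if and only if $\KK(t,c,k)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a node $t$ and a list $\bY$, starting with the root and the empty list. The node is only ever extended, and the list is only ever enlarged by outputs of Lemma~\ref{lem: basis}. So $X$ computes $F(\bY)$, and given a positive rational it can find an $h$ that makes $w_h(F(\bY))$ smaller than that rational. Also, $Y_j\ne A_j$ for every key $Y$ in $\bY$ and every $j$. Between moves we will have
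\begin{equation}\label{eqn: light}
w_{h(t)}(F(\bY))\le\eps.
\end{equation}
Write $F=F(\bY)\cup F(\bA)$, and let $k$ be one more than the number of keys in $\bY$. By \eqref{eqn: key} and \eqref{eqn: light}, $w_{h(t)}(F)\le2\eps$.

\emph{Construction.} There are three kinds of move.

\textit{Deciding a code $c$.} Ask whether $\KK(t,c,k)$ is empty.

Case 1: it is nonempty. Put $s=t$, $c'=c$ and $k'=k$.

Case 2: it is empty. The list obtained by appending $\bA$ to $\bY$ has $k$ keys and satisfies the weight bound, but is not in $\KK(t,c,k)$. So some $s\in W_c$ avoids $F$ above $t$, and we search for one. If $c$ is atomic, replace $t$ by $s$ and end the move. If $c$ is compound, then by \eqref{eqn: system} we can find $c'\in\sub(c)$ and $k'$ with $\KK(s,c',k')\ne\emptyset$.

Unless the move has ended, apply Lemma~\ref{lem: basis} with $H=H_{c'}$ to obtain $\bZ\in\KK(s,c',k')$. We say that $c'$ is \textit{refuted} by $\bZ$ at $s$. Note that
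\[w_{h(s)}(F\cup F(\bZ))\le4\eps=1/16.\]
Find an $h$ with $w_h(F(\bY)\cup F(\bZ))\le\eps$. By Lemma~\ref{lem: extension}(1), with $Q=2^\omega$, the node $s$ has a child $s'$ with $h(s')\ge h$ that avoids $F\cup F(\bZ)$ above $s$. Replace $t$ by $s'$ and append $\bZ$ to $\bY$. Then \eqref{eqn: light} holds again.

\textit{Sending a bit $b$ on channel $j$.} Each key $Y$ in $\bY$ has $Y_j\ne A_j$, and each string occurs in finitely many axioms. So only finitely many events $(\sigma,p,j,b)$ with $\sigma\prec A_j$ belong to $F(\bY)$. By Lemma~\ref{lem: extension}(2), there are an event $n=(\sigma,p,j,b)\notin F(\bY)$ with $\sigma\prec A_j$ and a child $s$ of $t$ such that $\hits(t,s)\cap F=\{n\}$. Find such a pair and replace $t$ by $s$.

\textit{Leaving a $\Pi^0_2(B)$ class.} This move is made only if $X\ge_T B''$. Write the class as the intersection of a decreasing sequence of uniformly $\Sigma^0_1(B)$ classes $O_m$. Ask $B''$ whether $d(\tau_t,O_m)\le1/8$ for some $m$. If so, use Lemma~\ref{lem: extension}(1) to replace $t$ by a child $s$ that avoids $F$ above $t$ and has $P_s\cap O_m=\emptyset$. If not, do nothing.

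At stage $r=\langle j,i\rangle$, first decide $r$ if it is a code. Then decide $g(r,t,k)$ for the current $t$ and $k$. Next send $X(i)$ on channel $j$. Finally, if $X\ge_T B''$, make the third move for the $r$th $\Pi^0_2(B)$ class. We use a pairing function that is increasing in $i$. All questions are answered by $X$, and all searches are computable in $X$ and terminate. So the nodes converge to an $X$-computable path $G$.

\emph{Verification.} The only events of $F(\bA)$ hit by $R_G$ are those used to send bits. The oracle $A_j\oplus R_G$ can list in increasing order the events $(\sigma,p,j,b)$ with $\sigma\prec A_j$ that $R_G$ hits, and their labels are $X(0),X(1),\dots$. This proves (1). If a $\Pi^0_2(B)$ class is null, then the question asked in the third move has a positive answer. So (2) follows from Lemma~\ref{lem: tree}.

Put $v(c)=0$ if $c$ is ever refuted, and $v(c)=1$ otherwise. Suppose that $c'$ is refuted by $\bZ\in\KK(s,c',k')$ at $s$. No later move hits an event of $F(\bZ)$, so every node $u$ with $s\preceq u\prec G$ avoids $F(\bZ)$ above $s$. It follows that $u\notin W_{c'}$. It also follows that $\bZ\in\KK(u,c',k')$, because a node that avoids $F(\bZ)$ above $u$ does so above $s$, and the weight bound persists. This gives two facts.
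\begin{enumerate}
\item[(a)] If $v(c)=0$, then almost all nodes of $G$ are outside $W_c$.
\item[(b)] If $c$ is compound and $v(c')=0$ for some $c'\in\sub(c)$, then almost all nodes of $G$ are in $W_c$.
\end{enumerate}

Consider any move that decides $c$. In Case 1, $v(c)=0$. In Case 2, almost all nodes of $G$ are in $W_c$: by closure under extension if $c$ is atomic, and by (b) if $c$ is compound. So $v(c)=1$ by (a). Thus the case that occurs determines $v(c)$. This proves (3), and since every code is decided it also shows that $v\le_T X$.

It remains to check that $v$ is a valuation. If $v(c)=1$, then $c$ was decided in Case 2. So $G$ passes through $W_c$, and if $c$ is compound then a member of $\sub(c)$ was refuted. Conversely, suppose either that $c$ is atomic and $G$ passes through $W_c$, or that $c$ is compound and $v(c')=0$ for some $c'\in\sub(c)$. Then almost all nodes of $G$ are in $W_c$, so $v(c)=1$ by (a).
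\end{proof}

We can now cup countably many sets with a single partner.

\begin{theorem}\label{thm: cupping}
Let $\alpha\ge1$ be computable. Suppose that $A_j\not\le_{LR}B$ and $A_j\not\le_T B^{(\beta)}$ for all $j\in\omega$ and $\beta<\alpha$. For every $X\ge_T B^{(\alpha)}\oplus\bigoplus_jA_j$ there is a $B$-random $R$ such that, for all $j$,
\[A_j\oplus R\equiv_T B^{(\alpha)}\oplus R\equiv_T(B\oplus R)^{(\alpha)}\equiv_T X.\]
If $X\ge_T B''$, then $R$ can be chosen weakly $2$-random relative to $B$.
\end{theorem}
\begin{proof}
The set $B^{(\alpha)}$ computes $\Omega^B$, so $B^{(\alpha)}\not\le_{LR}B$. It therefore satisfies the hypothesis on the $A_j$, and we may assume that it is one of them. Write $\alpha=1+\gamma$ and $C=B'$. Then $C^{(\gamma)}\equiv_T B^{(\alpha)}$, and no $A_j$ is computable from any $C^{(\beta)}$ with $\beta<\gamma$.

Suppose first that $\gamma>0$. The codes are the pairs $(\beta,e)$ with $\beta<\gamma$ and $e\in\omega$. The code $(0,e)$ is atomic, and $W_{(0,e)}$ consists of the nodes of $T$ that extend a string in the $e$th $C$-c.e.\ set. For $\beta>0$ the code $(\beta,e)$ is compound, and $\sub(\beta,e)$ consists of the codes $(\delta,i)$ with $\delta<\beta$ that belong to the $e$th $C$-c.e.\ set. The sets $W_{(\beta,e)}$ are then determined by \eqref{eqn: system}.

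By effective transfinite recursion, $W_{(\beta,e)}$ is uniformly c.e.\ in $C^{(\beta)}$. Indeed, for $\delta<\beta$ the class $\KK(t,(\delta,i),k)$ is $\Pi^0_1(C^{(\delta)})$, so $C^{(\beta)}$ can decide uniformly whether it is empty. Hence the system is $X$-effective with $H_{(\beta,e)}=C^{(\beta)}$. Apply Lemma~\ref{lem: generic}, with $g$ constant, to obtain $G$ and $v$.

These codes are the usual effective Borel codes. Let $[c]\subseteq[T]$ be the class of paths that pass through $W_c$ if $c$ is atomic, and the union of the complements of the classes $[c']$, for $c'\in\sub(c)$, if $c$ is compound. The classes $[(\beta,e)]$ are exactly the $\Sigma^0_{1+\beta}(C)$ subsets of $[T]$. By the standard correspondence between this hierarchy and iterated jumps (see \cite{AK,Sacks}), from $\beta<\gamma$ and $n$ we can compute an $e$ with
\[[(\beta,e)]=\{G'\in[T]\colon n\in(C\oplus G')^{(\beta+1)}\}.\]
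Induction on $\beta$ shows that $v(\beta,e)=1$ if and only if $G\in[(\beta,e)]$. So $X$ computes $(C\oplus G)^{(\beta+1)}$ uniformly in $\beta<\gamma$, and therefore
\begin{equation}\label{eqn: bound}
(C\oplus G)^{(\gamma)}\le_T X.
\end{equation}
If $\gamma=0$, apply Lemma~\ref{lem: generic} to the system with one atomic code $c$ and $W_c=H_c=\emptyset$. Then \eqref{eqn: bound} holds because $G\le_T X$.

In either case let $R=R_G$. By Lemma~\ref{lem: tree}, $R$ is $B$-random and
\[(B\oplus R)^{(\alpha)}\equiv_T((B\oplus R)')^{(\gamma)}\le_T(C\oplus G)^{(\gamma)}\le_T X.\]
By Lemma~\ref{lem: generic}(1), $A_j\oplus R\equiv_T X$ for each $j$. In particular $X\equiv_T B^{(\alpha)}\oplus R\le_T(B\oplus R)^{(\alpha)}$. The last assertion is Lemma~\ref{lem: generic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Theorem~\ref{thm: cupping} shows that (1) implies (4), with the additional claim about weak $2$-randomness. Clearly (4) implies (3). Take $R$ as in (4). If $(B\oplus R)^{(\beta)}$ computed $B^{(\alpha)}$ for some $\beta<\alpha$, it would compute $B^{(\alpha)}\oplus R\equiv_T(B\oplus R)^{(\alpha)}$, which is impossible. So (4) implies (2). Corollary~\ref{cor: necessity} completes the proof.
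\end{proof}

Taking $B=\emptyset$, and recalling that the $K$-trivial sets lie below $\zj$, we obtain the Shore--Slaman theorem with a random partner.

\begin{corollary}\label{cor: SS}
Let $n\ge2$. Then $A\not\le_T\emptyset^{(n-1)}$ if and only if there is a weakly $2$-random $R$ with $A\oplus R\equiv_T R^{(n)}\equiv_T A\oplus\emptyset^{(n)}$. In particular, every $\Delta^0_{n+1}$ set that is not $\Delta^0_n$ is joined to $\emptyset^{(n)}$ by a weakly $2$-random set that is low$_n$.
\end{corollary}

By \cite{DD}, weak $2$-randomness cannot be raised to $2$-randomness here. Theorem~\ref{thm: main} identifies the sets for which it cannot: they are the ones that are $LR$-below $\zj$. More generally, we have the following.

\begin{corollary}\label{cor: mn}
Let $1\le m\le n$. There is an $m$-random $R$ with $A\oplus R\ge_T R^{(n)}$ if and only if $A\not\le_{LR}\emptyset^{(m-1)}$ and $A\not\le_T\emptyset^{(n-1)}$.
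\end{corollary}
\begin{proof}
Kautz showed that $R^{(m-1)}\equiv_T\emptyset^{(m-1)}\oplus R$ whenever $R$ is $m$-random \cite{Kautz}. Apply Theorem~\ref{thm: main} with $B=\emptyset^{(m-1)}$ and $\alpha=n-m+1$.
\end{proof}

Even for $\alpha=1$ and $B=\emptyset$, Theorem~\ref{thm: cupping} adds something to Theorem~\ref{thm: DM}, because one partner serves for many sets.

\begin{corollary}
For every uniformly $\zj$-computable sequence $(A_j)$ of sets that are not $K$-trivial, there is a low $1$-random $R$ with $A_j\oplus R\equiv_T\zj$ for all $j$.
\end{corollary}

\section{Cupping to the hyperjump}

The proof of the hyperjump theorem in \cite{JS} forces over an ill-founded $\omega$-model of set theory. We borrow the idea of using ill-founded ordinals, but all we need is an ill-founded system of codes, which Lemma~\ref{lem: generic} already allows. We use a weak form of the Gandy--Kreisel basis theorem of \cite{JS}, and include its short proof.

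\begin{lemma}\label{lem: Kreisel}
Let $\mathcal Z$ be a nonempty $\Sigma^1_1(B)$ class of sets, and suppose that no $Z_k$ is hyperarithmetic in $B$. Then $\hj^B\oplus\bigoplus_kZ_k$ computes a member of $\mathcal Z$ that computes no $Z_k$.
\end{lemma}
\begin{proof}
Take a $B$-computable tree $S\subseteq\omega^{<\omega}$ whose paths code the members of $\mathcal Z$ together with witnesses to their membership. The set of extendible nodes of $S$ is $\Sigma^1_1(B)$. We build a path $f$ through longer and longer extendible nodes. At step $\langle e,k\rangle$, ask $\hj^B$ whether two extendible extensions of the current node give conflicting values under $\Phi_e$. If so, move to one that disagrees with $Z_k$. If not, then $\Phi_e^f$ is either partial or has a $\Sigma^1_1(B)$ graph, and in the latter case it is hyperarithmetic in $B$. Either way $\Phi_e^f\ne Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: hyper}]
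By Corollary~\ref{cor: necessity}, each of (2) and (3) implies (1). Clearly (4) implies (3). It also implies (2), because $\hj^{B\oplus R}$ is not hyperarithmetic in $B\oplus R$. So assume (1), and let $X\ge_T A\oplus\hj^B$. Put $A_0=\hj^B$ and $A_j=A$ for $j>0$. No $A_j$ is $LR$-below $B$ or hyperarithmetic in $B$.

\emph{Construction.} For $G\in\omega^\omega$, fix trees $S_e^G\subseteq\omega^{<\omega}$, uniformly computable from $B\oplus G$, such that $e\in\hj^{B\oplus G}$ if and only if $S_e^G$ is well-founded. By a theorem of Harrison \cite{Harrison}, there is a $B$-computable linear order $L$ whose largest well-ordered initial segment $I$ has order type $\omega_1^B$. The set $I$ is $\Pi^1_1(B)$, so $I\le_T X$. It is not hyperarithmetic in $B$, because well-orders hyperarithmetic in $B$ have type less than $\omega_1^B$.

For $e\in\omega$, $u\in\omega^{<\omega}$ and $a\in L$, we introduce three codes. The code $\mathsf{in}(e,u)$ is atomic, and its set of nodes consists of those $t\in T$ for which the oracle $B\oplus t$ already shows that $u\in S_e^G$. The codes $\mathsf{low}(e,u,a)$ and $\mathsf{child}(e,u,a)$ are compound, with
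\begin{align*}
\sub(\mathsf{low}(e,u,a))&=\{\mathsf{in}(e,u)\}\cup\{\mathsf{child}(e,u,b)\colon b<_La\},\\
\sub(\mathsf{child}(e,u,a))&=\{\mathsf{low}(e,u\cat i,a)\colon i\in\omega\}.
\end{align*}
For $a\in I$, the code $\mathsf{low}(e,u,a)$ says that $u$ is outside $S_e^G$ or has rank less than $a$ in it.

A \textit{solution up to $a$} is a family $W=(W_c)$, indexed by the atomic codes and by the compound codes with last parameter at most $a$, that has the prescribed values at the atomic codes and satisfies \eqref{eqn: system}. By compactness, being a solution up to $a$ is arithmetical in $B$, uniformly in $a$. If $a\in I$, then a solution exists by transfinite recursion. So the set of $a$ for which a solution exists is $\Sigma^1_1(B)$ and contains $I$. It cannot equal $I$, since $I$ is not $\Delta^1_1(B)$. Choose $a^*\notin I$ in this set, and replace $L$ by its initial segment up to and including $a^*$. This does not change $I$.

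The class of sets $(B\oplus W)'$, where $W$ is a solution up to $a^*$, is nonempty and $\Sigma^1_1(B)$. By Lemma~\ref{lem: Kreisel}, there is a solution $W$ such that $H=(B\oplus W)'$ is computable from $X$ and computes neither $I$ nor any $A_j$. With $H_c=B\oplus W$ for all $c$, we have an $X$-effective system.

Given $e$, $t$ and $k$, the set
\[N=\{a\in L\colon\KK(t,\mathsf{low}(e,\lambda,a),k)\ne\emptyset\}\]
is uniformly computable from $H$, so $N\ne I$. Using $X$, find an $a\in L$ on which $N$ and $I$ differ, and put $g(e,t,k)=\mathsf{low}(e,\lambda,a)$. Apply Lemma~\ref{lem: generic} to obtain $G$ and $v$, and let $R=R_G$.

\emph{Verification.} Write $\rho(e,u,a)$ for the statement $v(\mathsf{low}(e,u,a))=0$. Since $v$ is a valuation,
\begin{equation}\label{eqn: rank}
\rho(e,u,a)\iff u\in S_e^G\ \wedge\ (\forall b<_La)(\exists i)\ \rho(e,u\cat i,b).
\end{equation}
By Lemma~\ref{lem: generic}(3) and the choice of $g$, for each $e$ there is an $a\in L$ such that $\rho(e,\lambda,a)$ holds if and only if $a\notin I$. The oracle $X$ can search for such an $a$. We claim that $S_e^G$ is well-founded if and only if $a\in I$.

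Suppose that $a\in I$, so that $\rho(e,\lambda,a)$ fails. If $S_e^G$ had a path $f$, then induction on $b\in I$, using \eqref{eqn: rank}, would give $\rho(e,f\until n,b)$ for all $n$ and all $b\in I$. This is a contradiction. Now suppose that $a\notin I$, so that $\rho(e,\lambda,a)$ holds. Take a descending sequence $a=a_0>_La_1>_L\cdots$. By \eqref{eqn: rank}, we can choose strings $\lambda=u_0\prec u_1\prec\cdots$ with $|u_n|=n$ and $\rho(e,u_n,a_n)$. They form a path through $S_e^G$. This proves the claim.

Hence $\hj^{B\oplus R}\le_T\hj^{B\oplus G}\le_T X$. By Lemma~\ref{lem: generic}(1), both $A\oplus R$ and $\hj^B\oplus R$ are Turing equivalent to $X$. Since $\hj^B\oplus R\le_T\hj^{B\oplus R}$, all four sets in (4) are Turing equivalent. Finally $X\ge_T B''$, so $R$ is weakly $2$-random relative to $B$.
\end{proof}

\begin{corollary}
A set $A$ is not hyperarithmetic if and only if there is a weakly $2$-random $R$ with $A\oplus R\equiv_T\hj^R\equiv_T A\oplus\hj$.
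\end{corollary}

Corollary~\ref{cor: mn} does not cover the case $m>n$, in which $R$ is more random than is needed to control the jump in question. The first instance is to describe the sets $A$ that can be joined above $\zj$ by a $2$-random set. Every $A\not\le_{LR}\zj$ can be \cite{GMMT}, while uncountably many sets cannot \cite{DD}. We do not know an exact characterization.

\end{document}
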